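\documentclass[reqno]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\allowdisplaybreaks

\title[Quasi-stationary measures of mean-field chains]{Dimension-free spectral gaps and sharp stability of quasi-stationary measures for mean-field Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C30, 37A30, 60J05, 60K35}
\keywords{quasi-stationary measures, mean-field systems, metastability, transfer operators, hypercontractivity}

\begin{document}

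\begin{abstract}
We study $N$ noisy Markov chains, coupled through their empirical measure and conditioned to avoid a hole. Near any exponentially stable equilibrium of the mean-field limit, we prove that the conditioned transfer operator has a spectral gap uniform in $N$. The coupling may be strong, and the limit may have several equilibria. The hole may have any shape, and its measure only has to stay away from one. For a small hole of measure $\eta$, the escape rate is of exact order $\eta$, and the quasi-stationary density is within $O(\eta^{1/p})$ of the stationary one in $L^p$. This removes the loss in the exponents of a theorem of Tanzi and Tenaglia on independent chains, extends that theorem to interacting systems, and answers their question on metastable equilibria in the noisy case. The main tool is a dimension-free hyperboundedness estimate which needs neither reversibility nor a formula for the invariant measure. We apply the results to globally coupled circle maps with additive noise, for which we also obtain Sobolev estimates.
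\end{abstract}
\maketitle

\section{Introduction}

A large system of interacting units can remain for a very long time in a regime that its invariant measure does not describe. When the interaction is of mean-field type, the natural candidates for such metastable regimes are the stable equilibria of the infinite-particle limit. For a finite number $N$ of particles, one tries to represent them by quasi-stationary measures. These are the laws preserved by the dynamics conditioned not to enter a given set, the hole.

Journel and Le Bris \cite{JLB} established this correspondence for the Curie--Weiss model. Tanzi and Tenaglia \cite{TT} asked whether it holds for discrete-time mean-field systems, expanding or noisy, and treated the case without interaction. They consider $N$ independent copies of a mixing chain, with stationary product measure $\mu_N$, and holes with $\mu_N(H_N)\to0$. Their main result \cite[Theorem 2.1]{TT} gives a spectral gap, and a quasi-stationary density $\psi_N$ with survival rate $\lambda_N$ such that, for $1<p<\infty$ and $\varepsilon>0$,
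\begin{equation}\label{old}
\|\psi_N-1\|_{L^p(\mu_N)}\lesssim\mu_N(H_N)^{\frac1p-\varepsilon},\qquad 1-\lambda_N\lesssim\mu_N(H_N)^{1-\varepsilon}.
\end{equation}
Under one-step mixing and smoothing, they also prove $\|\psi_N-1\|_{W^{1,2}(\mu_N)}\lesssim\mu_N(H_N)^{1/2}$ and $1-\lambda_N\lesssim\mu_N(H_N)$ \cite[Theorem 2.2]{TT}.

Three works on interacting systems are close to ours. For noisy coupled maps, Tenaglia and Tanzi \cite{TT2} prove a dimension-free Wasserstein contraction. They need less regularity than we do, but assume a smallness condition which forces the equilibrium to be unique, and there is no hole. For gradient diffusions with quadratic interaction, Monmarch\'e \cite{Mon} studies exit times through a uniform logarithmic Sobolev inequality for a modified Gibbs measure. For non-gradient diffusions, Chan-ashing and Cormier \cite{CC} show that the empirical measure stays near a linearly stable equilibrium for an exponentially long time. We are not aware of an earlier dimension-free spectral gap for conditioned non-reversible systems that assumes only the stability of the equilibrium.

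In this work we improve \eqref{old} in three directions.
\begin{itemize}
\item \emph{Sharp rates.} Under the mixing assumption of \cite{TT} alone, Theorem \ref{thm1} gives
\[
\|\psi_N-1\|_{L^p(\mu_N)}\lesssim\mu_N(H_N)^{1/p},\qquad 1-\lambda_N\asymp\mu_N(H_N).
\]
The exponent $1/p$ is optimal.
\item \emph{Interaction.} Theorem \ref{thm2} extends these estimates to mean-field chains with transition densities bounded above and below, near any exponentially stable equilibrium. To each such equilibrium correspond quasi-stationary measures which converge to it and have survival rate $1-O(e^{-cN})$.
\item \emph{Large holes.} For these chains the spectral gap does not require $\mu_N(H_N)\to0$. It is uniform over all holes whose measure stays away from one.
\end{itemize}
As an application, Corollary \ref{cor} covers every linearly stable equilibrium of smooth globally coupled circle maps with positive additive noise. Theorem \ref{thm3} gives Sobolev estimates for these systems. Without coupling, it improves the exponent $1/2$ of \cite{TT} for additive noise and shows that $1-\lambda_N\sim\mu_N(H_N)$. We do not treat deterministic expanding maps, since the bounds on the transition density are essential to our argument.

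For small holes, we replace the Keller--Liverani argument of \cite{TT} by the observation that a fixed power of the conditioned operator is close, in operator norm, to a rank-one projection. For interacting chains, the difficulty is that the ANOVA subspaces are not invariant and the stationary measure is unknown. As in \cite{Mon}, we modify the dynamics outside the metastable region. We then compare $n$ steps of the system with $n$ steps of the product chain in which the mean field is frozen at equilibrium. The comparison loses a factor of order $n$ in the integrability exponent. Hypercontractivity of the product chain and stability of the equilibrium gain a factor exponential in $n$. Hence a fixed power of the interacting operator improves integrability, uniformly in $N$. A reverse inequality gives uniform positivity. That these two properties produce a spectral gap is a classical principle \cite{Gross,Aida,Hino,GW}, of which we prove a version uniform in the hole.

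Section \ref{S2} contains the statements and Section \ref{S3} the hypercontractive estimates. Sections \ref{S4}--\ref{S7} prove the results in the order in which they are stated. The abstract spectral gap criterion is in Appendix \ref{App}.

\section{Hypotheses and main results}\label{S2}

Let $(\Omega,\mu)$ be a probability space. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, $p'$ for the conjugate exponent, and $\Pi\phi=\int\phi\,d\mu$. A \emph{Markov operator} is a positive operator $\cP$ on $L^1(\mu)$ with $\cP1=1$ and $\Pi\cP=\Pi$. It contracts every $L^p(\mu)$. The transfer operator of a chain with respect to a stationary measure is an example. For a measurable hole $H$, set
\[
\cP_H\phi:=\cP(1_{H^c}\phi).
\]
A \emph{quasi-stationary density} is a probability density $\psi$ with $\cP_H\psi=\lambda\psi$ for some $\lambda>0$. Integrating this identity gives $1-\lambda=\int_H\psi\,d\mu$.

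\begin{hypothesis}\label{H1}
There are $C_0>0$ and $\gamma\in(0,1)$ such that $\|\cP^n-\Pi\|_{2\to2}\le C_0\gamma^n$ for all $n\ge0$.
\end{hypothesis}

For one particle this is the mixing assumption of \cite{TT}. It passes to all tensor powers with the same constants \cite[Proposition 3.3]{TT}, because on the ANOVA component indexed by $I\ne\emptyset$ the $n$-th iterate has norm at most $\min\{1,C_0\gamma^n\}^{|I|}$. The next result therefore contains \cite[Theorem 2.1]{TT}.

\begin{theorem}\label{thm1}
Let $\cP$ satisfy Hypothesis \ref{H1} and let $1<p<\infty$. There are $\eta_p,C_p>0$ and $\theta_p\in(0,1)$, depending only on $p,C_0,\gamma$, such that the following holds whenever $\mu(H)\le\eta_p$. The spectrum of $\cP_H$ on $L^p(\mu)$ consists of a simple eigenvalue $\lambda>\theta_p$ and a subset of $\{|z|\le\theta_p\}$. The eigenspace of $\lambda$ is spanned by a quasi-stationary density $\psi$, and
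\begin{gather}
C_p^{-1}\mu(H)\le1-\lambda\le C_p\,\mu(H),\label{rate}\\
C_p^{-1}\|\cP1_H\|_p\le\|\psi-1\|_p+\mu(H)\le C_p\|\cP1_H\|_p\le C_p\,\mu(H)^{1/p}.\label{dens}
\end{gather}
\end{theorem}

The exponent $1/p$ cannot be improved, even for products. Indeed, take the tensor powers of $\frac12(\mathrm{Id}+\Pi)$ on the circle $\T$, and a hole depending on one coordinate. Then $\cP1_H\ge\frac121_H$, and the first inequality in \eqref{dens} applies. For reversible chains, bounds like \eqref{rate} are classical \cite{AB}.

We turn to interacting chains. Let $E$ be a standard Borel space with a reference probability measure $dt$. To each probability measure $m$ on $E$ is associated a transition density $k_m(s,t)$. For $x\in E^N$ let $m_x=\frac1N\sum_i\delta_{x_i}$. The \emph{$N$-particle system} and the \emph{self-consistent transfer operator} are given by
\begin{equation}\label{system}
x\longmapsto\prod_{i=1}^Nk_{m_x}(x_i,y_i)\,dy_i,\qquad \Phi(m)(dt)=\Big(\int k_m(s,t)\,m(ds)\Big)dt.
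\end{equation}
We fix a bounded measurable map $b$ from $E$ to a separable Hilbert space, and measure distances with the seminorm $\|\sigma\|_b:=\|\int b\,d\sigma\|$.

\begin{hypothesis}\label{H2}
There are $c_0\in(0,1)$ and $L\ge1$ such that, for all $m,m',s,t$,
\begin{equation}\label{reg}
\begin{gathered}
c_0\le k_m(s,t)\le c_0^{-1},\qquad |k_m(s,t)-k_{m'}(s,t)|\le L\|m-m'\|_b,\\
\|\Phi(m)-\Phi(m')\|_b\le L\|m-m'\|_b.
\end{gathered}
\end{equation}
Furthermore, there are a fixed point $\nu$ of $\Phi$, constants $r_*>0$ and $n_*\ge1$, and a set $U$ of probability measures containing $\{m:\|m-\nu\|_b\le r_*\}$, such that
\begin{equation}\label{stab}
\|\Phi^{n_*}(m)-\nu\|_b\le\tfrac12\|m-\nu\|_b,\qquad\forall m\in U.
\end{equation}
The sets $O_N:=\{x\in E^N:m_x\notin U\}$ are measurable.
\end{hypothesis}

The constant $L$ may be large, and $\Phi$ may have other attractors. Let $\nu_N=\nu^{\otimes N}$. Define a kernel $P$ on $E^N$ by \eqref{system} for $x\notin O_N$, and by $P(x,\cdot)=\nu_N$ for $x\in O_N$. Thus the system is restarted whenever it leaves the metastable region. The density of $P$ lies in $[c_0^N,c_0^{-N}]$, so $P$ has a unique stationary measure $\mu_N$. Let $\cP_N$ be the transfer operator with respect to $\mu_N$, that is, the adjoint of $P$, and let $\cP_{N,H}$ be the conditioned operator.

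\emph{If $H\supset O_N$, the restart is never used, and $\cP_{N,H}$ is the conditioned operator of the original system \eqref{system}.} If $U$ contains all probability measures, then $O_N=\emptyset$ and $\mu_N$ is the stationary measure of \eqref{system}. If there is no interaction, we may take $b=0$, and then $\mu_N=\nu_N$.

From now on, $C,c>0$ denote constants that may change from line to line and never depend on $N$ or on the hole.

\begin{theorem}\label{thm2}
Assume Hypothesis \ref{H2}, and let $N\ge1$.
\begin{enumerate}
\item[(i)] The operator $\cP_N$ satisfies Hypothesis \ref{H1} on $(E^N,\mu_N)$ with constants independent of $N$, so Theorem \ref{thm1} applies uniformly in $N$. Moreover, for some $\kappa\ge1$ independent of $N$ and all measurable $A$,
\begin{equation}\label{compare}
\mu_N(O_N)\le2e^{-cN},\qquad c\,\nu_N(A)^{\kappa}\le\mu_N(A)\le C\,\nu_N(A)^{1/\kappa}.
\end{equation}
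\item[(ii)] Let $\delta\in(0,1)$ and $1<p<\infty$. There are $C>0$ and $\theta\in(0,1)$, independent of $N$, such that every hole with $\nu_N(H)\le1-\delta$ has a unique quasi-stationary density $\psi$, and there is $\ell\ge0$ with $\int\ell\psi\,d\mu_N=1$ for which
\begin{equation}\label{gap}
\begin{gathered}
\lambda^{-1}+\|\psi\|_p+\|\ell\|_{p'}\le C,\\
\Big\|\lambda^{-n}\cP_{N,H}^n\phi-\psi\int\ell\phi\,d\mu_N\Big\|_p\le C\theta^n\|\phi\|_p,\qquad\forall\phi\in L^p(\mu_N),\ n\ge0.
\end{gathered}
\end{equation}
\item[(iii)] For these holes, the relative entropy of $\psi\mu_N$ with respect to $\nu_N$ is at most $C$. If $H$ is invariant under permutations of the coordinates, the $j$-particle marginals of $\psi\mu_N$ are within $C\sqrt{j/N}$ of $\nu^{\otimes j}$ in total variation.
\end{enumerate}
\end{theorem}

Taking $H=O_N$ with $N$ large, we obtain quasi-stationary measures of \eqref{system} whose marginals converge to those of $\nu^{\otimes\mathbb N}$, and $1-\lambda\le Ce^{-cN}$. This answers the question of \cite{TT} for this class. The restriction on the hole in (ii) is necessary. Indeed $\lambda\le\|\psi\|_p\,\mu_N(H^c)^{1/p'}$, so \eqref{gap} and \eqref{compare} force $\nu_N(H^c)\ge c$.

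\subsection{Application to coupled maps with additive noise}
On $\T^N$, consider
\begin{equation}\label{maps}
x_i^{n+1}=f(x_i^n)+\frac1N\sum_{j=1}^NG(x_i^n,x_j^n)+\omega_i^n\mod1,
\end{equation}
where the $\omega_i^n$ are i.i.d.\ with density $h>0$. Put $G_\sigma(s)=\int G(s,s')\,\sigma(ds')$ and $F_m=f+G_m$, so that $k_m(s,t)=h(t-F_m(s))$. The linearization of $\Phi$ at a fixed point $\nu$ is
\[
\mathcal A\sigma(t)=\int h(t-F_\nu(s))\,\sigma(ds)-\int h'(t-F_\nu(s))\,G_\sigma(s)\,\nu(ds).
\]

\begin{hypothesis}\label{H3}
We have $f\in C^1(\T,\T)$, $G\in C^2(\T^2)$ and $h\in C^2(\T)$. The measure $\nu$ is a fixed point of $\Phi$, and $\mathcal A$ has spectral radius less than one on the continuous densities with zero integral.
\end{hypothesis}

\begin{corollary}\label{cor}
Under Hypothesis \ref{H3}, the basin of attraction of $\nu$ in the weak topology is a neighbourhood of $\nu$. Hypothesis \ref{H2} holds for every compact neighbourhood $U$ of $\nu$ contained in this basin.
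\end{corollary}

For example, let $f=0$, $G(s,s')=\sin2\pi s'$ and $h(t)=1+\frac12\cos2\pi t$. On the densities $h(\cdot-z)$, the operator $\Phi$ acts by $z\mapsto\frac14\sin2\pi z$. Both $z=\frac14$ and $z=-\frac14$ give fixed points with $\mathcal A^2=0$, and the corollary applies to each.

Our last result concerns the norms $\|\phi\|_{W^{1,p}(\mu_N)}=\|\phi\|_p+\||\nabla\phi|\|_p$, where $|\cdot|$ is the Euclidean norm.

\begin{theorem}\label{thm3}
Consider the system \eqref{maps}.
\begin{enumerate}
\item[(i)] In the setting of Corollary \ref{cor}, let $1<p<q<\infty$ and $\mu_N(H)\le\eta_q$. Then
\[
\|\psi-1\|_{W^{1,p}(\mu_N)}\le C\mu_N(H)^{1/q}.
\]
\item[(ii)] Let $G=0$, let $f$ be measurable, and let $h\in C^1(\T)$ be positive. There is $r\in(1,2)$, independent of $N$, such that for $\mu_N(H)\le\eta_2$,
\[
\|\psi-1\|_{W^{1,2}(\mu_N)}\le C\mu_N(H)^{1/r},\qquad|1-\lambda-\mu_N(H)|\le C\mu_N(H)^{\frac12+\frac1r}.
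\]
\end{enumerate}
\end{theorem}

Part (ii) concerns exactly the class of \cite[Corollary 2.3]{TT}. We do not know whether it extends to coupled systems.

\section{Hypercontractivity}\label{S3}

In this section we assume Hypothesis \ref{H2}. Let $Q(x,dy)=\prod_ik_\nu(x_i,y_i)\,dy_i$ be the frozen product chain, which preserves $\nu_N$. The kernels $P$ and $Q$ act on bounded observables, which we may take non-negative. We write $|g|_q$ for the norm of $L^q(\nu_N)$, and keep $\|g\|_q$ for that of $L^q(\mu_N)$.

We use the following consequence of Minkowski's integral inequality \cite[Lemma 2]{Beckner}: if $p\le q$ and an integral operator has norm at most one from $L^p$ to $L^q$, then so do its tensor powers. The first lemma is of a known type. In particular, \eqref{reverse} is a form of the reverse hypercontractivity of Mossel, Oleszkiewicz and Sen \cite{MOS}. We include a direct proof.

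\begin{lemma}\label{product}
There are $n_1\ge1$ and $\alpha\ge2$, depending only on $c_0$, such that for all $j\ge1$ and all measurable $A,B$,
\begin{gather}
|Q^{jn_1}g|_{2^{j+1}}\le|g|_2,\label{forward}\\
\int_AQ1_B\,d\nu_N\ge\big(\nu_N(A)\nu_N(B)\big)^\alpha.\label{reverse}
\end{gather}
\end{lemma}

\begin{proof}
Let first $N=1$ and $\tau=c_0^2$. The density of $Q$ with respect to $\nu$ lies in $[\tau,\tau^{-1}]$. Write $g=\bar g+g_0$ with $\bar g=\int g\,d\nu$. By Doeblin's argument,
\[
z:=\sup|Q^{n_1}g_0|\le\tau^{-1}(1-\tau)^{n_1-1}|g_0|_2\le\tfrac12|g_0|_2
\]
for a suitable $n_1$. Expanding the fourth power,
\[
|Q^{n_1}g|_4^4\le\bar g^4+6\bar g^2z^2+4|\bar g|z^3+z^4\le(\bar g^2+4z^2)^2\le|g|_2^4.
\]
This bound tensorizes. Applying it to $g^q$ and using Jensen's inequality gives $|Q^{n_1}g|_{4q}\le|g|_{2q}$ for $q\ge1$, and \eqref{forward} follows by iteration.

Let $(X,Y)$ have law $\nu_N(dx)Q(x,dy)$, and set $\alpha=1+\tau^{-2}$. We claim that, for bounded $g_1,g_2\ge0$,
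\begin{equation}\label{two}
\E\big[g_1(X)^\alpha g_2(Y)^\alpha\big]\ge(|g_1|_1|g_2|_1)^\alpha.
\end{equation}
By conditioning on $(X_1,Y_1)$ and induction, it suffices to treat $N=1$. We normalize $|g_1|_1=|g_2|_1=1$. The law of $(X,Y)$ is $\tau\,\nu\otimes\nu+(1-\tau)\pi$, where $\pi$ is a coupling of $\nu$ with itself. Let $v_\pm=\sum_{i=1}^2\int(g_i-1)_\pm^2\,d\nu$. Taylor's formula with integral remainder gives, for $z\ge0$,
\[
z^\alpha\ge1+\alpha(z-1)+\tfrac{\alpha(\alpha-1)}2(z-1)_+^2+(\alpha-1)(z-1)_-^2.
\]
Hence
\[
\int g_1^\alpha\,d\nu\int g_2^\alpha\,d\nu\ge1+\tfrac{\alpha(\alpha-1)}2v_++(\alpha-1)v_-.
\]
On the other hand, by convexity and Young's inequality,
\[
\int(g_1\otimes g_2)^\alpha\,d\pi\ge1+\alpha\int(g_1-1)\otimes(g_2-1)\,d\pi\ge1-\tfrac\alpha2(\tau^{-1}v_++\tau v_-).
\]
Since $\tau(\alpha-1)=\tau^{-1}$ and $\alpha-1\ge\alpha/2$, the average of these two bounds with weights $\tau$ and $1-\tau$ is at least one. This proves \eqref{two}, and indicator functions give \eqref{reverse}.
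\end{proof}

The stability of $\nu$ enters only through the next lemma.

\begin{lemma}\label{lyap}
There are $\vartheta\in(0,1)$ and $a\in(0,1]$, independent of $N$, and a bounded function $V(x)\ge N\|m_x-\nu\|_b^2$, such that
\begin{equation}\label{lyapeq}
P^ne^{zV}\le2e^{z\vartheta^nV}\quad(0\le z\le a,\ n\ge0),\qquad\int e^{aV}d\nu_N\le2,\qquad\int e^{aV}d\mu_N\le2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta=2^{-1/n_*}$ and
\[
W(m)=\max_{0\le j<n_*}\vartheta^{-j}\|\Phi^j(m)-\nu\|_b,\qquad V(x)=NW(m_x)^2.
\]
By \eqref{reg}, $W$ is Lipschitz with constant $L_1=2L^{n_*}$. By \eqref{stab}, $W(\Phi(m))\le\vartheta W(m)$ on $U$.

Suppose that $Y\in E^N$ has independent coordinates with average law $\bar m$, and let $\xi=\sqrt N\|m_Y-\bar m\|_b$. Then $\E\xi^2\le\|b\|_\infty^2$, and changing one coordinate changes $\xi$ by at most $2\|b\|_\infty/\sqrt N$. By the bounded differences inequality \cite[Theorem 6.2]{BLM}, $\E e^{a_0\xi^2}\le2$ for some $a_0>0$ depending only on $\|b\|_\infty$. Set $a=\min\{1,a_0(1-\vartheta)^2/L_1^2\}$. Taking $Y\sim\nu_N$ gives the second bound in \eqref{lyapeq}.

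If $Y\sim P(x,\cdot)$, then $\bar m=\Phi(m_x)$ for $x\notin O_N$, and $\bar m=\nu$ otherwise. In both cases $\sqrt{V(Y)}\le\vartheta\sqrt{V(x)}+L_1\xi$, so
\[
V(Y)\le\vartheta V(x)+L_1^2\xi^2/(1-\vartheta).
\]
By Jensen's inequality, $Pe^{zV}\le2^{(1-\vartheta)z/a}e^{z\vartheta V}$ for $0\le z\le a$. Iterating gives the first bound. Letting $n\to\infty$ at fixed $N$ gives the third.
\end{proof}

\begin{lemma}\label{change}
There is $K\ge1$, independent of $N$, such that, with $\beta=1+2K/a$,
\begin{gather}
P1_B\ge e^{-KV}(Q1_B)^2,\label{lower}\\
P^ng\le2e^{KnV/r}(Q^ng^r)^{1/r},\qquad\forall n\ge1,\ r\ge\beta n.\label{upper}
\end{gather}
\end{lemma}

\begin{proof}
Let $R(x,\cdot)$ be the density of $P(x,\cdot)$ with respect to $Q(x,\cdot)$. We claim that
\begin{equation}\label{chi}
\int R(x,y)^2\,Q(x,dy)\le e^{KV(x)},\qquad\int R(x,y)^{-1}\,Q(x,dy)\le e^{KV(x)}.
\end{equation}
Each integral is a product of $N$ factors of the form $\int\rho_1^2/\rho_2=1+\int(\rho_1-\rho_2)^2/\rho_2$, with probability densities $\rho_1,\rho_2$ taking values in $[c_0,c_0^{-1}]$. If $x\notin O_N$, each factor is at most $1+L^2\|m_x-\nu\|_b^2/c_0$. If $x\in O_N$, each factor is at most $c_0^{-2}$, while $V(x)\ge Nr_*^2$. This proves \eqref{chi}, and \eqref{lower} follows by Cauchy--Schwarz.

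Let $(X_j)$ be the chain with kernel $P$ started at $x$. Put $R_j=R(X_j,X_{j+1})$ and $Z=\prod_{j<n}R_j$. Since $\E[g(X_n)^rZ^{-1}]=Q^ng^r(x)$, H\"older's inequality gives
\[
P^ng(x)\le(Q^ng^r(x))^{1/r}\big(\E Z^{1/(r-1)}\big)^{(r-1)/r}.
\]
Let $\epsilon=n/(r-1)\le a/(2K)$. By Jensen's inequality and \eqref{chi}, $\E[R_j^\epsilon\mid X_j]\le e^{\epsilon KV(X_j)}$. Thus, by H\"older's inequality and \eqref{lyapeq},
\[
\E Z^{1/(r-1)}\le\prod_{j<n}(\E R_j^\epsilon)^{1/n}\le2e^{\epsilon KV(x)},
\]
which proves \eqref{upper}.
\end{proof}

We can now prove the central estimate.

\begin{proposition}\label{hyper}
There are $T\ge1$ and $r_0>1$, independent of $N$, such that for all $j\ge1$,
\begin{equation}\label{hypereq}
|P^{jT}g|_{2^jr_0}\le64|g|_{r_0},\qquad\int g\,d\mu_N\le64|g|_{r_0}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a linear loss.} Let $q\ge1$ and $r=\beta nq$. Then $2q\le r$ and $2qKn/r\le a$. By \eqref{upper}, \eqref{lyapeq} and the invariance of $\nu_N$ under $Q$,
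\begin{equation}\label{loss}
|P^ng|_q\le2\,|e^{KnV/r}|_{2q}\,|(Q^ng^r)^{1/r}|_r\le4|g|_{\beta nq}.
\end{equation}

\emph{Step 2: an exponential gain.} Fix $n=j_0n_1$, with $j_0$ so large that
\[
q:=4\beta n\le\min\{2^{j_0},\vartheta^{-n}\}.
\]
Let $r=\beta n$ and $u=(Q^ng^r)^{1/r}$. By \eqref{upper}, $P^ng\le2ue^{aV/2}$. Applying $P^n$, Cauchy--Schwarz and \eqref{lyapeq}, we get
\[
P^{2n}g\le2(P^nu^2)^{1/2}\big(2e^{a\vartheta^nV}\big)^{1/2}.
\]
Since $q\vartheta^n\le1$, we have $|2e^{a\vartheta^nV}|_q\le4$. By \eqref{loss}, $|P^nu^2|_q\le4|u|_{2rq}^2$. Therefore
\[
|P^{2n}g|_q\le8|u|_{2rq}=8|Q^ng^r|_{2q}^{1/r}\le8|g|_{2r},
\]
where the last step uses \eqref{forward} and $2q\le2^{j_0+1}$. With $T=2n$ and $r_0=2r$, this reads $|P^Tg|_{2r_0}\le8|g|_{r_0}$.

\emph{Step 3: iteration.} Apply the last bound to $g^z$ with $z\ge1$. Jensen's inequality gives $|P^Tg|_{2r_0z}\le8^{1/z}|g|_{r_0z}$. As in Moser's iteration, we take $z=1,2,4,\dots$. The product of the constants is at most $8^2$, which proves the first bound. For fixed $N$, $P^{jT}g$ converges uniformly to $\int g\,d\mu_N$, which gives the second.
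\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{S4}

Write $\eta=\mu(H)$. The norm of $\cP^n-\Pi$ on $L^1$ and on $L^\infty$ is at most $2$. By Hypothesis \ref{H1} and the Riesz--Thorin theorem, there is $n=n(p,C_0,\gamma)$ with
\[
\|\cP^n-\Pi\|_{p\to p}\le\tfrac1{100},\qquad\|\cP^n-\Pi\|_{2\to2}\le\tfrac12.
\]

\emph{Step 1: the spectrum.} The operator
\begin{equation}\label{duhamel}
\mathcal D:=\cP^n-\cP_H^n=\sum_{j=0}^{n-1}\cP_H^{n-1-j}\,\cP\,1_H\,\cP^j
\end{equation}
satisfies $0\le\mathcal D\le\cP^n$. For $\phi\ge0$, we have $\int\mathcal D\phi\,d\mu\le n\eta^{1/p'}\|\phi\|_p$ and
\[
\mathcal D\phi\le\min\{\mathcal D\phi,\Pi\phi\}+|(\cP^n-\Pi)\phi|.
\]
The minimum has $L^p$ norm at most $(\Pi\phi)^{1/p'}(\int\mathcal D\phi\,d\mu)^{1/p}\le(n\eta^{1/p'})^{1/p}\|\phi\|_p$. Hence, for $\eta_p$ small enough,
\begin{equation}\label{close}
\|\cP_H^n-\Pi\|_{p\to p}\le\tfrac3{100}.
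\end{equation}
If $|z|\ge\frac14$ and $|z-1|\ge\frac14$, then $(z-\Pi)^{-1}=z^{-1}(\mathrm{Id}-\Pi)+(z-1)^{-1}\Pi$ has norm at most $12$. So for every operator on the segment from $\Pi$ to $\cP_H^n$, the spectrum lies in the open discs of radius $\frac14$ about $0$ and $1$. By continuity, the Riesz projection $\Pi'$ of $\cP_H^n$ for the second disc has rank one.

The corresponding eigenvalue $\Lambda$ is real, because the operator is real, and so $\Lambda>\frac34$. Thus $\Pi'=\lim_j\Lambda^{-j}\cP_H^{nj}$ is positive, and its range is spanned by a probability density $\psi$. Since $\cP_H$ is positive and commutes with $\Pi'$, we get $\cP_H\psi=\lambda\psi$ with $\lambda=\Lambda^{1/n}$. The rest of the spectrum lies in $\{|z|\le4^{-1/n}\}$.

\emph{Step 2: the density.} Let $w=\psi-1$. Then $\Pi w=0$ and $\Lambda\psi=1-\mathcal D1+(\cP_H^n-\Pi)w$. Applying $\mathrm{Id}-\Pi$ and \eqref{close} gives
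\[
\tfrac34\|w\|_p\le2\|\mathcal D1\|_p+\tfrac6{100}\|w\|_p.
\]
By \eqref{duhamel}, it follows that $\|w\|_p\le3n\|\cP1_H\|_p$. Also $\eta\le\|\cP1_H\|_p\le\eta^{1/p}$. Consequently
\[
1-\lambda=\eta+\int_Hw\,d\mu\le\eta+\eta^{1/p'}\|w\|_p\le(1+3n)\eta.
\]
The eigenvalue equation can be written as
\begin{equation}\label{eig}
\lambda\psi=1+\cP(1_{H^c}w-1_H).
\end{equation}
Hence $\|\cP1_H\|_p\le2\|w\|_p+1-\lambda$, which completes the proof of \eqref{dens}.

\emph{Step 3: the lower bound in \eqref{rate}.} Let $\phi\in L^2$ and $\phi_1=1_{H^c}|\phi|$. Then $|\cP_H^n\phi|\le\cP^n\phi_1$ and $(\Pi\phi_1)^2\le(1-\eta)\|\phi\|_2^2$. Therefore
\[
\|\cP_H^n\phi\|_2^2\le(\Pi\phi_1)^2+\tfrac14\big(\|\phi_1\|_2^2-(\Pi\phi_1)^2\big)\le(1-\tfrac34\eta)\|\phi\|_2^2.
\]
As $\Pi'$ is positive and nonzero, and bounded functions are dense, $\Pi'1\ne0$. So $\Lambda^{-j}\int\cP_H^{nj}1\,d\mu$ has a positive limit. It follows that $\lambda^{2n}\le1-\frac34\eta$, and hence $1-\lambda\ge3\eta/(8n)$. \qed

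\section{Proof of Theorem \ref{thm2}}\label{S5}

We first transfer the estimates of Section \ref{S3} from $\nu_N$ to $\mu_N$.

\begin{proposition}\label{transfer}
Under Hypothesis \ref{H2}, \eqref{compare} holds. Moreover, $P$ satisfies conditions \eqref{A1} and \eqref{A2} of Appendix \ref{App} on $(E^N,\mu_N)$, with constants independent of $N$.
\end{proposition}

\begin{proof}
Since $V\ge Nr_*^2$ on $O_N$, the first bound in \eqref{compare} follows from \eqref{lyapeq}. By \eqref{hypereq},
\begin{equation}\label{sets}
\mu_N(A)\le64\,\nu_N(A)^{1/r_0}.
\end{equation}
Let $A,B$ have positive measure, and set $\omega=[\nu_N(B)(\mu_N(A)/256)^{r_0}]^\alpha$. Applying \eqref{reverse} to the sets $S=\{Q1_B<\omega\}$ and $B$ gives $\nu_N(S)\le(\mu_N(A)/256)^{r_0}$. So $\mu_N(S)\le\mu_N(A)/4$, by \eqref{sets}. By \eqref{lyapeq}, the set $\{e^{aV}>8/\mu_N(A)\}$ also has $\mu_N$-measure at most $\mu_N(A)/4$. Outside these two sets, \eqref{lower} gives $P1_B\ge(\mu_N(A)/8)^{K/a}\omega^2$. Hence
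\[
\int_AP1_B\,d\mu_N\ge c\big(\mu_N(A)\nu_N(B)\big)^{\kappa_1},\qquad\kappa_1=1+K/a+2\alpha r_0.
\]
Together with \eqref{sets}, this proves \eqref{A2} with $\kappa=r_0\kappa_1$. Taking $A=E^N$ completes the proof of \eqref{compare}.

Let $p_0=2\kappa r_0$. If $\|g\|_{p_0}=1$, then \eqref{compare} and Markov's inequality give $\nu_N(g>z)\le Cz^{-2r_0}$, so $|g|_{r_0}\le C$. Choose $j$ with $2^j\ge2p_0$. Using both parts of \eqref{hypereq},
\[
\|P^{jT}g\|_{2p_0}\le64|P^{jT}g|_{2^jr_0}\le64^2|g|_{r_0}\le C\|g\|_{p_0}.
\]
Now $P$ contracts $L^1(\mu_N)$ and $L^\infty(\mu_N)$. By the Riesz--Thorin theorem, $P^{jT}$ is uniformly bounded from $L^{1/z}$ to $L^{1/\zeta(z)}$, where $\zeta$ is the piecewise affine function with nodes $(0,0)$, $(1/p_0,1/(2p_0))$ and $(1,1)$. The iterates of $\zeta$ tend to zero on $(0,1)$, which proves \eqref{A1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
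If $\nu_N(H)\le1-\delta$, then $\mu_N(H^c)\ge c\delta^\kappa$ by \eqref{compare}. So (ii) follows from Propositions \ref{transfer} and \ref{abstract}. For $H=\emptyset$ we have $\lambda=1$ and $\psi=\ell=1$, and the case $p=2$ gives the remaining assertion of (i).

For (iii), we use (ii) with $p=2$ and \eqref{hypereq} to get
\[
\int g\psi\,d\mu_N\le\|\psi\|_2\|g\|_2\le C|g|_{2r_0}.
\]
Thus the density $\rho$ of $\psi\mu_N$ with respect to $\nu_N$ is bounded in $L^q(\nu_N)$, where $q=(2r_0)'>1$. By Jensen's inequality, $\int\rho\log\rho\,d\nu_N\le(q-1)^{-1}\log|\rho|_q^q\le C$.

If $H$ is symmetric, then so is $\psi\mu_N$, by uniqueness. Relative entropy with respect to a product measure is superadditive over disjoint blocks of coordinates. So each $j$-particle marginal has entropy at most $C/\lfloor N/j\rfloor\le2Cj/N$, and Pinsker's inequality concludes the proof.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{S6}

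Take $b(s)=\delta_s\in H^{-1}(\T)$. Then $\|\cdot\|_b$ is the $H^{-1}$ norm, which metrizes weak convergence of probability measures, and
\[
\Big|\int\varphi\,d\sigma\Big|\le C\|\varphi\|_{C^1}\|\sigma\|_b,\qquad\|G_\sigma\|_{C^1}\le C\|\sigma\|_b.
\]
The functions $s\mapsto h(t-F_m(s))$ are bounded in $C^1$, uniformly in $t$ and $m$. These facts give \eqref{reg}, and also $\|\mathcal A\sigma\|_\infty\le C\|\sigma\|_b$.

For $\sigma=m-\nu$, the density of $\Phi(m)-\nu-\mathcal A\sigma$ at $t$ is
\[
\int\big[h(t-F_\nu-G_\sigma)-h(t-F_\nu)+h'(t-F_\nu)G_\sigma\big]\,dm-\int h'(t-F_\nu)\,G_\sigma\,d\sigma.
\]
Both terms are $O(\|\sigma\|_b^2)$, uniformly in $t$. By induction, $\|\Phi^n(m)-\nu-\mathcal A^n\sigma\|_b\le C_n\|\sigma\|_b^2$ for each $n$. Since $\mathcal A\sigma$ is continuous with zero integral, Hypothesis \ref{H3} gives $n_0$ such that $\|\mathcal A^{n_0}\sigma\|_b\le\frac14\|\sigma\|_b$ for all such $\sigma$. Therefore
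\[
\|\Phi^{n_0}(m)-\nu\|_b\le\tfrac12\|m-\nu\|_b
\]
on some open ball $B$ about $\nu$. In particular, $B$ lies in the basin.

The open sets $\Phi^{-jn_0}(B)$ increase with $j$ and cover the basin. So one of them, say that of index $j_0$, contains the compact set $U$. For $m\in U$,
\[
\|\Phi^{(j_0+j)n_0}(m)-\nu\|_b\le2^{-j}L^{j_0n_0}\|m-\nu\|_b,
\]
and \eqref{stab} follows for $j$ large. Finally, $O_N$ is open. \qed

\section{Proof of Theorem \ref{thm3}}\label{S7}

As before, let $w=\psi-1$ and $\eta=\mu_N(H)$. By \eqref{eig}, $\lambda\nabla\psi=\nabla\cP_N(1_{H^c}w-1_H)$, and $\lambda\ge c$.

\emph{Proof of (i).} By Theorem \ref{thm1}, $\|w\|_q+\|1_{H^c}w-1_H\|_q\le C\eta^{1/q}$. It therefore suffices to show that, for real $\phi$,
\begin{equation}\label{grad}
\||\nabla\cP_N\phi|\|_p\le C\|\phi\|_q.
\end{equation}
Let $(X,Y)$ have law $\mu_N(dx)P(x,dy)$ under $\E$, and law $\nu_N(dx)Q(x,dy)$ under $\E^0$. Let $S(x,y)$ and $S^0(x,y)$ be the gradients in $y$ of the logarithms of the Lebesgue densities of $P$ and $Q$. Their components are uniformly bounded, and $|S-S^0|^2\le CV(x)$. For $x\notin O_N$ this holds because $h'/h$ is Lipschitz, and for $x\in O_N$ because $V\ge Nr_*^2$.

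Differentiating Bayes' formula for $\cP_N\phi(Y)=\E[\phi(X)\mid Y]$ gives
\[
\nabla\cP_N\phi(Y)=\operatorname{Cov}\big(\phi(X),S(X,Y)\mid Y\big).
\]
Choose a measurable unit vector field $v$ with $v\cdot\nabla\cP_N\phi=|\nabla\cP_N\phi|$, and put
\[
\xi(x,y)=v(y)\cdot\big(S(x,y)-\E^0[S^0\mid Y=y]\big).
\]
Then $|\nabla\cP_N\phi|(Y)=\E[\phi(X)(\xi-\E[\xi\mid Y])\mid Y]$. With $1/M=1/p-1/q$, H\"older's inequality gives
\[
\||\nabla\cP_N\phi|\|_p\le2\|\phi\|_q(\E|\xi|^M)^{1/M}.
\]
Under $\E^0$, the components of $S^0$ are bounded and conditionally independent given $Y$. By Hoeffding's inequality and \eqref{lyapeq}, every moment of $\xi$ under $\E^0$ is therefore bounded, uniformly in $N$ and $v$. Finally, apply \eqref{upper} at each $x$, with $n=1$ and $r=\beta r_0$, and then use \eqref{hypereq}, H\"older's inequality and \eqref{lyapeq}. This gives $\E|\xi|^M\le256(\E^0|\xi|^{Mr})^{1/r}\le C$, which proves \eqref{grad}.

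\emph{Proof of (ii).} Hypothesis \ref{H2} holds with $b=0$. The density $\varrho$ of $\nu$ is $C^1$ and positive. With respect to $\nu$, the one-particle operator $\cP_1$ has kernel $h(t-f(s))/\varrho(t)$. This kernel is bounded below by some $\tau\in(0,1)$, and both it and its $t$-derivative are bounded. Thus $\|\cP_1-\Pi\|_{2\to2}\le1-\tau$ and $\|\cP_1-\Pi\|_{1\to2}<\infty$. By the Riesz--Thorin theorem, there is $r\in(1,2)$ with $\|\cP_1-\Pi\|_{r\to2}^2<r-1$.

Since $(\cP_1\phi)'=(\cP_1(\phi-\Pi\phi))'$, for small $\epsilon>0$ we obtain
\[
\|\cP_1\phi\|_2^2+\epsilon\|(\cP_1\phi)'\|_2^2\le(\Pi\phi)^2+(r-1)\|\phi-\Pi\phi\|_r^2\le\|\phi\|_r^2.
\]
The last step is the convexity inequality of Ricard and Xu \cite{RX}, which holds for $1<r\le2$ on every probability space. So $\phi\mapsto(\cP_1\phi,\sqrt\epsilon\,(\cP_1\phi)')$ is a contraction from $L^r(\nu)$ to $L^2$ of two disjoint copies of $(\T,\nu)$. Tensorizing, and writing $\partial_I=\prod_{i\in I}\partial_i$,
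\[
\sum_{I\subset\{1,\dots,N\}}\epsilon^{|I|}\|\partial_I\cP_N\phi\|_2^2\le\|\phi\|_r^2.
\]
The term $I=\emptyset$ and \eqref{dens} give $\|w\|_2\le C\|\cP_N1_H\|_2\le C\eta^{1/r}$. The terms with $|I|=1$ give $\||\nabla\psi|\|_2\le C\|1_{H^c}w-1_H\|_r\le C\eta^{1/r}$. Lastly, $|1-\lambda-\eta|=|\int_Hw\,d\mu_N|\le\eta^{1/2}\|w\|_2$. \qed

\appendix
\section{A spectral gap uniform in the hole}\label{App}

Let $P$ be a Markov kernel preserving a probability measure $\mu$, and let $\cP$ be its adjoint. Suppose that the density of $P$ with respect to $\mu$ lies between two positive constants. These two constants will not enter the estimates. Assume that, for all $1<p<q<\infty$, there are $n_{p,q}$ and $C_{p,q}$ with
\begin{equation}\label{A1}
\|P^{n_{p,q}}\|_{p\to q}\le C_{p,q}.
\end{equation}
Assume also that there are $c,\kappa>0$ such that, for all measurable $A,B$,
\begin{equation}\label{A2}
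\int_AP1_B\,d\mu\ge c\big(\mu(A)\mu(B)\big)^\kappa.
\end{equation}
By duality, $\cP$ satisfies conditions of the same form. The following is a quantitative version, with holes, of the criteria in \cite{Hino,GW}. Its last step uses the weighted-norm argument of Hairer and Mattingly \cite{HM}.

\begin{proposition}\label{abstract}
Let $1<p<\infty$ and $\mu(H^c)\ge\delta>0$. Then $\cP_H$ has a unique quasi-stationary density. Moreover \eqref{gap} holds for $\cP_H$ and $\mu$, with $C$ and $\theta$ depending only on $p$, $\delta$ and the constants in \eqref{A1}--\eqref{A2}.
\end{proposition}

\begin{proof}
Let $D=H^c$. We apply Jentzsch's theorem \cite[Theorem V.6.6]{Sch} to $1_D\cP1_D$ on $L^2(D)$. It states that, for an integral operator with a bounded and strictly positive kernel, the spectral radius is a positive simple eigenvalue, with positive eigenfunctions for the operator and its adjoint. We obtain $\lambda\in(0,1]$ and bounded functions $\psi>0$ and $\ell\ge0$ with
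\[
\cP_H\psi=\lambda\psi,\qquad1_DP\ell=\lambda\ell,\qquad\int\psi\,d\mu=\int\ell\,d\mu=1.
\]
Any quasi-stationary density is bounded. Pairing it with $\ell$ shows that its eigenvalue is $\lambda$, so it equals $\psi$. We will renormalize $\ell$ at the end.

Applying \eqref{A2} to a sublevel set, we see that if $\mu(B)\ge\epsilon$, then for all $\omega>0$,
\begin{equation}\label{level}
\mu(P1_B<\omega)+\mu(\cP1_B<\omega)\le C_\epsilon\,\omega^{1/\kappa}.
\end{equation}

\emph{Step 1: the eigenvalue and the eigenfunctions.} Let $z>0$ be a median of $\psi$ on $D$. Put $A=D\cap\{\psi\le z\}$ and $B=D\cap\{\psi\ge z\}$. Both sets have measure at least $\delta/2$, and
\[
\lambda z\ge\lambda\int_A\psi\,d\mu\ge z\int_A\cP1_B\,d\mu.
\]
So $\lambda\ge c$, by \eqref{A2}. Next, let $q>2$. Since $\psi\le\lambda^{-n}\cP^n\psi$ for all $n$, \eqref{A1} and H\"older's inequality give $\|\psi\|_q\le C\|\psi\|_2\le C\|\psi\|_q^{q'/2}$. As $q'<2$, we get $\|\psi\|_q\le C_q$. In the same way, $\|\ell\|_q\le C_q$.

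The set $B=\{\ell\ge\frac12\}$ satisfies $\frac12\le\int_B\ell\,d\mu\le C\mu(B)^{1/2}$, and $\ell\ge\frac12P1_B$ on $D$. By \eqref{level},
\begin{equation}\label{small}
\mu(D\cap\{\ell<z\})\le Cz^{1/\kappa},\qquad\forall z>0.
\end{equation}
Since $\int_D\psi\,d\mu=\lambda$, a suitable small $z$ gives
\begin{equation}\label{pair}
\int\ell\psi\,d\mu\ge z\big(\lambda-Cz^{1/(2\kappa)}\big)\ge c.
\end{equation}

\emph{Step 2: a Lasota--Yorke inequality.} Put $\cL=\lambda^{-1}\cP_H$ and $[\phi]=\int|\phi|\ell\,d\mu$. The operator $\cL$ preserves $\int\ell\phi\,d\mu$ and does not increase $[\phi]$. Fix $r\in(1,p)$, and fix $n$ with $\|\cP^n\|_{r\to p}\le C$. Split $D$ according to whether $\ell<z$. By \eqref{small} and H\"older's inequality, there is $\sigma=\sigma(r,p)\in(0,1)$ such that
\[
\|\cL^n\phi\|_p\le C\|1_D\phi\|_r\le Cz^{(\frac1r-\frac1p)/\kappa}\|\phi\|_p+C\big([\phi]/z\big)^\sigma\|\phi\|_p^{1-\sigma}.
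\]
Taking $z$ small and using Young's inequality, we find a constant $M$ with
\begin{equation}\label{LY}
\|\cL^n\phi\|_p\le\tfrac14\|\phi\|_p+M[\phi].
\end{equation}

\emph{Step 3: contraction of the weak norm.} Let $\phi\ne0$ be real, with $\int\ell\phi\,d\mu=0$ and $\|\phi\|_p\le4M[\phi]$. Normalize so that $[\phi_+]=[\phi_-]=1$. The sets $B_\pm=D\cap\{\phi_\pm\ge\frac12\}$ satisfy
\[
\tfrac12\le\int_{B_\pm}\phi_\pm\ell\,d\mu\le8M\|\ell\|_{2p'}\,\mu(B_\pm)^{1/(2p')},
\]
so $\mu(B_\pm)\ge c$. Also $\cL\phi_\pm\ge\frac12\cP1_{B_\pm}$. By \eqref{level} and $\|\ell\|_2\le C$, there is a constant $\omega\in(0,1)$ such that $\min\{\cL\phi_+,\cL\phi_-\}\ge\omega/2$ on a set of $\ell\mu$-measure at least $\frac12$. Hence $[\cL\phi]\le2-\omega/2$, and so
\begin{equation}\label{weak}
[\cL^n\phi]\le(1-\omega/4)[\phi].
\end{equation}

\emph{Step 4: conclusion.} Let $\|\phi\|_*=[\phi]+\frac\omega{8M}\|\phi\|_p$. This norm is uniformly equivalent to $\|\phi\|_p$. Let $\phi$ be real with $\int\ell\phi\,d\mu=0$. If $\|\phi\|_p\le4M[\phi]$, then \eqref{LY} and \eqref{weak} give $\|\cL^n\phi\|_*\le(1-\omega/8)\|\phi\|_*$. Otherwise \eqref{LY} gives $\|\cL^n\phi\|_p\le\frac12\|\phi\|_p$, and therefore
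\[
\|\cL^n\phi\|_*\le\frac{1+\omega/4}{1+\omega/2}\,\|\phi\|_*.
\]
Since $\|\cL\|_{p\to p}\le\lambda^{-1}\le C$, we conclude that $\|\cL^j\phi\|_p\le C\theta^j\|\phi\|_p$ for all $j$, whenever $\int\ell\phi\,d\mu=0$. By \eqref{pair}, we may divide $\ell$ by $\int\ell\psi\,d\mu$ without losing the bounds. Applying the last estimate to $\phi-\psi\int\ell\phi\,d\mu$ proves \eqref{gap}.
\end{proof}

\end{document}
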